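\documentclass[pra,amsfonts,amsmath,amssymb]{revtex4}
\numberwithin{equation}{section}
\newcommand{\ro}{\varrho}
\newcommand{\ru}{\varrho_{\mathrm{u}}}
\newcommand{\ras}{\varrho_{\mathrm{as}}}
\newcommand{\gh}{\widehat{\gamma}}
\newcommand{\I}{\openone}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\title{Asymptotic entanglement of any number of atoms in a detuned squeezed light field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic states of $n$ two-level atoms in a minimum-uncertainty squeezed reservoir are studied. When the collective damping is weaker than the single-atom damping, the asymptotic state is unique. We find it, together with its two-atom concurrence, in closed form for every $n$, every detuning and every mean photon number $N$. Pairs of atoms disentangle at $N\simeq n^{-2}$, but the whole system stays entangled up to $N$ of order $n$. This order is exact, except at resonances where entanglement survives at all intensities. For purely collective damping, atoms starting from the ground state become genuinely $n$-partite entangled at every $N>0$ if the detuning is at most $n/12$ linewidths. This is no longer true at $n+2$ linewidths.
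\end{abstract}
\maketitle

\section{Introduction}

A squeezed reservoir can pass its two-photon correlations to the atoms which it damps. Palma and Knight \cite{PK} found that two atoms at the same position can relax to a pure entangled state. Tana\'s and Ficek \cite{TF} showed that some stationary entanglement remains when the atoms are separated, so that the collective damping constant $\gamma$ is smaller than the single-atom rate $\gamma_0$. Jak\'obczyk, Olkiewicz and \.Zaba \cite{JOZ} included the detuning and obtained the asymptotic states of two atoms and their concurrence, both for $\gamma<\gamma_0$ and for $\gamma=\gamma_0$.

For more atoms, exact results concern mainly the Dicke model $\gamma=\gamma_0$, in which the total spin is conserved. Its steady state for minimum-uncertainty squeezing is due to Agarwal and Puri \cite{AP}, who worked in the eigenbasis of the non-Hermitian jump operator and allowed for detuning (see also Ref.~\cite{BA}). The spin squeezing of the resonant state and its dependence on the parity of the number of atoms were analyzed in Refs.~\cite{GKLC,BR}. For extended arrays in a waveguide, pure dark states are known at special atomic positions \cite{GAA}. Collective and independent decay together were treated exactly by Roberts and Clerk \cite{RC}, for coherently driven spins in the ordinary vacuum. We know of no corresponding solution for a squeezed reservoir with more than two atoms.

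Here we give such a solution. We take $n$ atoms with a common collective damping constant $0<\gamma<\gamma_0$, arbitrary detuning, and minimum-uncertainty squeezing with mean photon number $N$. The total spin is not conserved, yet the asymptotic state and its two-atom concurrence have closed forms. For $n=2$ they reduce to the minimum-uncertainty formulas of Ref.~\cite{JOZ}. The derivation combines the eigenbasis of Ref.~\cite{AP}, now taken atom by atom, with the factorization of the steady state used in the theory of quantum detailed balance and hidden time-reversal symmetry \cite{FU,RLC,RC}.

We then turn to the entanglement of the whole system. Two separated atoms disentangle in an intense field, and two atoms in the Dicke model do so once the detuning exceeds one linewidth. We prove that both limits move linearly with the number of atoms. For $\gamma<\gamma_0$ the state has a non-positive partial transpose for $N$ below one multiple of $n$, and, apart from explicit resonances, it is fully separable above another multiple of $n$. The concurrence misses this, since it vanishes already at $N\simeq n^{-2}$. In the Dicke model, the detuning up to which initially unexcited atoms become entangled at every intensity lies between $n\gamma_0/12$ and $(n+2)\gamma_0$.

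\section{Model dynamics}

Let $n\geq2$ atoms with levels $\ket{0}_j,\ket{1}_j$ interact with a broadband squeezed vacuum with parameters
$$
N>0,\qquad M=\sqrt{N(N+1)}.
$$
The phase of $M$ has been removed by a local rotation, which does not change entanglement. In the frame rotating at the carrier frequency, the generator of Refs.~\cite{TF,JOZ}, written for $n$ atoms, is
\begin{equation}
L\ro=-\frac{i\delta_0}{2}\sum_j[\sigma_3^j,\ro]
+\sum_{j,k}\gamma_{jk}\Big(R_j\ro R_k^\dagger-\frac12\{R_k^\dagger R_j,\ro\}\Big),
\qquad R_j=\sqrt{N+1}\,\sigma_-^j+\sqrt N\,\sigma_+^j .
\label{gen}
\end{equation}
Here $\delta_0$ is the detuning, $\gamma_{jj}=\gamma_0$, and $\gamma_{jk}=\gamma\in(0,\gamma_0]$ for $j\neq k$. Thus the atoms share one squeezed channel of rate $\gamma$, and each has its own squeezed channel of rate $\gamma_0-\gamma$. We leave out the dipole-dipole coupling. It does not enter the two-atom asymptotic states of Ref.~\cite{JOZ}, but for $n>2$ its absence is an assumption, as is the equality of the constants $\gamma_{jk}$. We use the notation
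$$
\delta=\frac{\delta_0}{\gamma_0},\qquad \gh=\frac{\gamma}{\gamma_0},\qquad
\kappa=\frac{1+2i\delta}{2\gh},\qquad \nu=1+2N,\qquad \mu=\frac{2M}{\nu},
$$
so that $\mathrm{Re}\,\kappa\geq1/2$ and $1-\mu^2=\nu^{-2}$. We also put $m_0=0$ for even $n$ and $m_0=1/2$ for odd $n$.

The single-atom operator $X=R/\sqrt M$ satisfies
\begin{equation}
X^2=\I,\qquad \tr X=0,\qquad [X^\dagger,X]=\frac{\sigma_3}{M},\qquad XX^\dagger=\frac{\nu}{M}\,\tau,
\label{X}
\end{equation}
where $\tau=\mathrm{diag}(N,N+1)/\nu$ in the basis $\ket1,\ket0$. Consequently
\begin{equation}
\frac1M L\ro=\sum_{j,k}\gamma_{jk}X_j\ro X_k^\dagger-K\ro-\ro K^\dagger,\qquad
K=\frac12\sum_{j,k}\gamma_{jk}X_k^\dagger X_j+\frac{i\delta_0}{2}\sum_k[X_k^\dagger,X_k].
\label{K}
\end{equation}
We shall also need the operator with the reversed order of factors,
$$
K'=\frac12\sum_{j,k}\gamma_{jk}X_jX_k^\dagger-\frac{i\delta_0}{2}\sum_k[X_k^\dagger,X_k].
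$$

The commuting operators $X_j$ have a non-orthogonal product eigenbasis $v_x$, labelled by $x\in\{\pm1\}^n$, with $X_jv_x=x_jv_x$. Write $m_x=\frac12\sum_jx_j$. In this basis $X_k^\dagger$ can change only the $k$th sign. Its two off-diagonal entries $b_\pm$ are non-zero, because the invertibility of $[X^\dagger,X]$ forbids a common eigenvector of $X$ and $X^\dagger$.

It follows that $K$ and $K'$ have the same diagonal, and that their other entries connect configurations differing in one sign. Let $x$ and $y$ differ only by $x_k=1$, $y_k=-1$, and let
$$
h=\frac12\sum_{j\neq k}x_j\ \in\ I_n=\Big\{-\frac{n-1}{2},-\frac{n-3}{2},\dots,\frac{n-1}{2}\Big\}.
$$
The coefficient of $v_x$ in $Kv_y$ is $K_{xy}=b_+(\gamma h-\gamma_0/2-i\delta_0)$. The other three entries are read off in the same way, and we get
\begin{equation}
\begin{split}
K_{xy}&=\gamma b_+(h-\kappa),\qquad K_{yx}=\gamma b_-(h+\kappa),\\
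K'_{xy}&=\gamma b_+(h+\kappa),\qquad K'_{yx}=\gamma b_-(h-\kappa).
\end{split}
\label{entries}
\end{equation}

\section{Asymptotic states}

\subsection{Spatially separated atoms}

Consider an operator $\Phi$ of the form $\Phi v_x=f(m_x)v_x$. It commutes with every $X_j$. By (\ref{entries}), it satisfies $K\Phi=\Phi K'$ exactly when
\begin{equation}
(h+\kappa)\,f(h+\tfrac12)=(h-\kappa)\,f(h-\tfrac12)\qquad\text{for all }h\in I_n .
\label{rec}
\end{equation}
In that case $\Phi\Phi^\dagger$ is stationary, since
\begin{equation}
\frac1M L(\Phi\Phi^\dagger)=\Phi\Big(\sum_{j,k}\gamma_{jk}X_jX_k^\dagger-K'-K'^\dagger\Big)\Phi^\dagger=0 .
\label{stat}
\end{equation}

To solve (\ref{rec}), expand $f(m_x)=\sum_p\beta_pe_p(x)$ in elementary symmetric polynomials. Let $e'_p$ denote these polynomials in the $n-1$ signs other than $x_k$. Then $f(h\pm\frac12)=f_0\pm f_1$ with $f_0=\sum\beta_pe'_p$ and $f_1=\sum\beta_{p+1}e'_p$, and (\ref{rec}) becomes $\kappa f_0+hf_1=0$. Since $2he'_p=(p+1)e'_{p+1}+(n-p)e'_{p-1}$, this means
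$$
(p+2\kappa)\beta_p+(n-p-1)\beta_{p+2}=0,\qquad 0\leq p\leq n-1 .
$$
Hence $\beta_{n-1}=\beta_{n-3}=\dots=0$. With $c_l=\beta_{n-l}$ we obtain
\begin{equation}
\Phi=\sum_{A\subset\{1,\dots,n\}\atop |A|\ \mathrm{even}}c_{|A|}\prod_{j\notin A}X_j,\qquad
c_0=1,\qquad c_l=-\frac{l-1}{n-l+2\kappa}\,c_{l-2}.
\label{Phi}
\end{equation}
Note that $f(-m)=(-1)^nf(m)$. Also $f(m_0)\neq0$, for otherwise (\ref{rec}) would give $f=0$. Up to this point $\gamma=\gamma_0$ is allowed.

Now let $\gamma<\gamma_0$. We use three standard facts about Lindblad equations in finite dimension \cite{BN,SW}. The support of a stationary state is invariant under the jump operators and under $K$. If the stationary state is not unique, there are two with orthogonal supports. If it is unique, it attracts every initial state.

Here every $X_j$ can be taken as a jump operator, so an invariant subspace is spanned by some of the $v_x$. As $\mathrm{Re}\,\kappa>1/2$, Eq.~(\ref{entries}) shows that $K$ raises any negative sign with non-zero amplitude when $m_x\leq0$, and lowers any positive sign when $m_x\geq0$. Such steps lead from any configuration to the level $m_x=m_0$. Lowerings followed by raisings then reach every configuration of that level. So any two non-zero invariant subspaces have a non-zero vector in common, and they cannot be orthogonal.

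We conclude that \emph{for every $n$, $N$, $\delta$ and $0<\gamma<\gamma_0$, all initial states converge to}
\begin{equation}
\ru=\frac{\Phi\Phi^\dagger}{\tr\Phi\Phi^\dagger},
\label{rhou}
\end{equation}
\emph{with $\Phi$ given by (\ref{Phi}).}

By (\ref{X}), the terms of (\ref{Phi}) are orthogonal in the Hilbert--Schmidt product. Therefore
\begin{equation}
\tr\Phi\Phi^\dagger=\Big(\frac\nu M\Big)^n\sum_{l\ \mathrm{even}}w_l,\qquad w_l=\binom nl|c_l|^2\mu^l ,
\end{equation}
where $w_0=1$ and
\begin{equation}
\frac{w_l}{w_{l-2}}=\mu^2\,\frac{l-1}{l}\,\frac{(n-l+2)(n-l+1)}{|n-l+2\kappa|^2}.
\label{ratio}
\end{equation}
Let $\av{\cdot}$ be the average over even $l\leq n$ with probabilities proportional to $w_l$, and define
\begin{equation}
P_0=\frac{\av{(n-l)(n-l-1)}}{n(n-1)},\quad
P_1=\frac{\av{l(n-l)}}{n(n-1)},\quad
P_2=\frac{\av{l(l-1)}}{n(n-1)},\quad
\eta=\frac{\av l}{\gh\,n(n-1)} .
\label{P}
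\end{equation}

These numbers determine the state of any two atoms, say 1 and 2. Write $\Phi\Phi^\dagger$ as a sum over pairs of even sets $A,B$. The trace over the other atoms keeps only the pairs which agree outside $\{1,2\}$. Thus either $A=B$, or one set contains only atom 1 and the other only atom 2 of the pair, or one contains both atoms and the other neither. In the last case we use $c_{l-2}\bar c_l=-|c_l|^2(n-l+2\kappa)/(l-1)$. The three cases give
\begin{equation}
\begin{split}
\ro^{(2)}={}&P_0\,\tau\otimes\tau+\frac{P_1}{2}(\tau\otimes\I+\I\otimes\tau)+\frac{P_2}{4}\,\I\otimes\I\\
&+\frac{\mu P_1}{4}(X\otimes X^\dagger+X^\dagger\otimes X)
-\frac14(\zeta\,X\otimes X+\bar\zeta\,X^\dagger\otimes X^\dagger),
\end{split}
\end{equation}
where
$$
\zeta=\frac{\av{l(n-l+2\kappa)}}{n(n-1)}=P_1+(1+2i\delta)\eta .
$$
In the basis $\ket{11},\ket{10},\ket{01},\ket{00}$ this is a matrix of the ``X'' form, with
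\begin{equation}
\begin{split}
&\ro_{11}=\frac{N^2P_0}{\nu^2}+\frac{NP_1}{\nu}+\frac{P_2}{4},\qquad
\ro_{44}=\frac{(N+1)^2P_0}{\nu^2}+\frac{(N+1)P_1}{\nu}+\frac{P_2}{4},\\
&\ro_{22}=\ro_{33}=\frac14\Big(1-\frac{P_0}{\nu^2}\Big),\qquad
\ro_{23}=-\frac\eta2,\qquad
\ro_{14}=-\frac{P_1/\nu+(\nu-2i\delta)\eta}{4M}.
\end{split}
\label{elements}
\end{equation}
For $n=2$ we have $P_1=0$ and $w_2=\mu^2\gh^2/(1+4\delta^2)$. With $u_0=\nu^2(1+4\delta^2)+4M^2\gh^2$ this gives, for example, $\ro_{23}=-2\gh M^2/u_0$ and $\ro_{14}=-(\nu-2i\delta)\gh M/u_0$, in agreement with Ref.~\cite{JOZ}.

\subsection{Strongly correlated atoms}

Let $\gamma=\gamma_0$ and $\delta\neq0$. For the resonant case we refer to Refs.~\cite{AP,GKLC}. Now $\kappa=\frac12+i\delta$, and (\ref{rec}) gives
\begin{equation}
|f(m)|^2=\frac{\mathrm{const}}{m^2+\delta^2}.
\label{lor}
\end{equation}
So $\Phi\Phi^\dagger$ is a stationary operator of full rank.

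Decompose the Hilbert space as $\bigoplus_S\mathcal V_S\otimes\mathcal W_S$, where $\mathcal V_S$ carries total spin $S$ and $\mathcal W_S$ is the multiplicity space. Let $\Pi_S$ project on the summands. The operator $\Phi$ is a function of $\sum_jX_j$, so $\Phi=\bigoplus_S\Phi_S\otimes\I$.

By the theorem of Frigerio and Verri \cite{FV}, if there is a faithful stationary state and the commutant of the jump operators and their adjoints commutes with the Hamiltonian, then every observable converges to an element of this commutant. In our case $\sum_jX_j$ and its adjoint generate all collective spin operators. The commutant is therefore $\bigoplus_S\I\otimes\mathcal B(\mathcal W_S)$, and the theorem applies. The limit of a state $\ro$ is then the stationary state which agrees with $\ro$ on the commutant, namely
\begin{equation}
\ras=\bigoplus_S\frac{\Phi_S\Phi_S^\dagger}{\tr\Phi_S\Phi_S^\dagger}\otimes\mathrm{tr}_{\mathcal V_S}(\Pi_S\ro\,\Pi_S).
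\label{ras}
\end{equation}
The first factors are the steady states of Refs.~\cite{AP,BA}. The second factors take the place of the weights $F$ and $1-F$ of Ref.~\cite{JOZ}, where $F$ is the initial fidelity with respect to the singlet.

\section{Asymptotic entanglement}

For pairs of atoms we use the concurrence \cite{W}, which for a matrix of the ``X'' form equals
\begin{equation}
C=2\max\big(0,\ |\ro_{14}|-\sqrt{\ro_{22}\ro_{33}},\ |\ro_{23}|-\sqrt{\ro_{11}\ro_{44}}\big).
\label{conc}
\end{equation}
A state of all $n$ atoms is fully separable if it is a mixture of product states. It is entangled across a division into two groups if its partial transpose is not positive \cite{P}. It is genuinely $n$-partite entangled if it is not a mixture of states each of which factorizes across some division.

These three properties do not depend on normalization and are unchanged by invertible operations on single atoms. We use this to simplify the state. With $V=\mathrm{diag}(N^{1/4},(N+1)^{1/4})$ we have $X=V\sigma_1V^{-1}$ and $V^{-2}\propto G=\I+g\sigma_3$, where
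\begin{equation}
g=\frac{1}{\nu+2M},\qquad 4N+1<\frac1g<4N+2 .
\label{g}
\end{equation}
Let $\ket x$ be the orthonormal product eigenbasis of the operators $\sigma_1^j$, in which $\sigma_3$ exchanges $\ket+$ and $\ket-$. Put $D=\sum_xf(m_x)\ket x\bra x$. Multiplying $\Phi\Phi^\dagger$ on both sides by $(V^{-1})^{\otimes n}$ gives, up to a positive factor,
\begin{equation}
\ro'=DG^{\otimes n}D^\dagger,\qquad \ro'_{xy}=f(m_x)\overline{f(m_y)}\;g^{d(x,y)},
\label{filt}
\end{equation}
where $d(x,y)$ is the number of places in which $x$ and $y$ differ.

\subsection{Entanglement of the state $\ru$}

We begin with pairs. The last entry in (\ref{conc}) is never positive. Indeed, the Cauchy--Schwarz inequality and (\ref{ratio}) give
$$
\Big(\sum_{l\geq2}w_l\,l\,|n-l+2\kappa|\Big)^2
\leq\sum_lw_l\,l(l-1)\cdot\mu^2\sum_{l\geq2}w_{l-2}(n-l+2)(n-l+1),
$$
so $\eta^2\leq|\zeta|^2\leq P_0P_2$. On the other hand, dropping $P_1$ in (\ref{elements}) and using the same inequality gives $\ro_{11}\ro_{44}\geq P_0P_2/4$. Hence \emph{the concurrence of any two of the $n$ atoms is}
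\begin{equation}
C=\frac12\max\Big(0,\ \frac{|P_1/\nu+(\nu-2i\delta)\eta|}{M}-1+\frac{P_0}{\nu^2}\Big).
\label{C}
\end{equation}

Let $n$ grow with $\gh$ and $\delta$ fixed. The last fraction in (\ref{ratio}) is at most $1+1/(n-l+1)$. The product of these bounds over the steps from $0$ to $l\leq n$ is at most $\frac21\cdot\frac43\cdots\frac{l}{l-1}$, so
\begin{equation}
w_l\leq\mu^l .
\label{dom}
\end{equation}
The term with the modulus in (\ref{C}) equals $(2/\mu)\,|(1-\mu^2)P_1+(1-2i\delta/\nu)\eta|$. For $\mu\geq0.9$ it is at most $0.43+O(1/n)$, whereas $1-P_0/\nu^2\geq\mu^2\geq0.81$. So $C=0$ in this range for large $n$. For $\mu\leq0.9$, Eqs.~(\ref{ratio}) and (\ref{dom}) give, uniformly in $\mu$,
$$
nP_1=\mu^2\big[1+O(\mu^2+n^{-1})\big],\qquad \eta=O(\mu^2n^{-2}),\qquad 1-P_0=O(\mu^2n^{-1}).
$$
Therefore
\begin{equation}
C=\max\Big(0,\ \frac\mu n\big[1+O(\mu^2+n^{-1})\big]-\frac{\mu^2}{2}\big[1+O(n^{-1})\big]\Big).
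\end{equation}
Since $\mu\simeq2\sqrt N$ for small $N$, pairs are entangled only below $N\simeq n^{-2}$, and their largest concurrence is asymptotically $1/(2n^2)$.

Collective observables behave differently. The spin squeezing parameter $\xi^2$ is $n$ times the least variance of a transverse component of the total spin, divided by the squared mean spin. A value $\xi^2<1$ implies entanglement \cite{SDCZ}. From (\ref{elements}),
\begin{equation}
\xi^2=\nu^2\,\frac{1+2(n-1)(\ro_{23}-|\ro_{14}|)}{(1-\av l/n)^2}.
\end{equation}
At fixed $N$ the $w_l$ tend to the terms of the power series of $(1-\mu^2)^{-1/2}$. By (\ref{dom}) the moments converge as well, so $\av l\to\mu^2/(1-\mu^2)=4M^2$. Thus $n\ro_{23}\to0$, $n|\ro_{14}|\to\mu/2$, and
\begin{equation}
\lim_{n\to\infty}\xi^2=\nu^2(1-\mu)=\frac{1}{1+\mu}<1
\end{equation}
for all $N$, $\gh$ and $\delta$. A large enough system is therefore always entangled. We now find how large it has to be.

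Divide the atoms into two groups. In each group of even size, project one atom on $\ket+$ or $\ket-$, choosing the signs so that their sum is $2m_0$. Each group is left with an odd number $a=2p+1$ of atoms. Project these on the span of the two symmetric states with $p$ and $p+1$ plus signs. On this span $G^{\otimes a}$ has the diagonal and off-diagonal entries
$$
E=\sum_q\binom pq\binom{p+1}{q}g^{2q},\qquad
E'=\sum_q\binom pq\binom{p+1}{q+1}g^{2q+1}.
$$
The projections are local to the groups and commute with $D$. They turn $\ro'$ into a two-qubit operator. Its partial transpose has a principal $2\times2$ block with diagonal entries $|f(m_0\pm1)|^2E_1E_2$ and off-diagonal entry $|f(m_0)|^2E'_1E'_2$, where the subscripts label the groups. This block has a negative determinant if $E'/E>\theta$ in both groups, where, by (\ref{rec}),
\begin{equation}
\theta=\frac{|f(m_0+1)f(m_0-1)|^{1/2}}{|f(m_0)|}=
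\begin{cases}
|2\kappa-1|/|2\kappa+1|,& n\text{ even},\\[1mm]
|\kappa-1|^{1/2}/|\kappa+1|^{1/2},& n\text{ odd}.
\end{cases}
\end{equation}
In both cases $\theta<1$.

To estimate $E'/E$, regard the terms of $E$ as a distribution of $q$ and denote its averages by a bar. The ratio of consecutive terms shows that
$$
\overline{q^2}=g^2\,\overline{(p-q)(p+1-q)}\leq g^2\,\overline{(a/2-q)^2}.
$$
The variables $q$ and $a/2-q$ have the same variance and $g<1$, so $\bar q\leq g(a/2-\bar q)$. In other words $\bar q\leq q_0=ga/(2+2g)$. Jensen's inequality and (\ref{g}) now give
$$
\frac{E'}{E}=g\,\overline{\Big(\frac{p+1-q}{q+1}\Big)}
\geq\frac{g(a/2-q_0)}{q_0+1}=\frac{a}{a+2+2/g}>\frac{a}{a+8N+6}.
$$
So $\ru$ is entangled across every division in which both groups have at least
\begin{equation}
1+(8N+6)\,\frac{\theta}{1-\theta}
\label{size}
\end{equation}
atoms.

For a bound in the opposite direction, suppose that $\kappa\notin I_n$ and put
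\begin{equation}
\Lambda=\max_{h\in I_n}\frac{|h+\kappa|}{|h-\kappa|}\leq1+\frac{1}{\gh\;\mathrm{dist}(\kappa,I_n)} .
\end{equation}
For fixed $\gh$ and $\delta$ this is bounded over all $n$ with $\kappa\notin I_n$. In particular $\Lambda\leq1+1/|\delta|$ for $\delta\neq0$. By (\ref{rec}), reversing one sign changes $|f|$ by a factor of at most $\Lambda$.

For $x\neq y$, let $\Pi_{xy}$ project on the cube of configurations which agree with $x$ and $y$ wherever these two agree. For any real $\phi$ the operator
$$
\Pi_{xy}+e^{-i\phi}\ket x\bra y+e^{i\phi}\ket y\bra x
$$
is fully separable. This is the familiar phase averaging for Greenberger--Horne--Zeilinger mixtures (cf.\ Ref.~\cite{DC}). One takes the product vector with factors $\ket{x_k}+e^{i\phi_k}\ket{y_k}$ where $x_k\neq y_k$ and $\ket{x_k}$ elsewhere, and averages its projector uniformly over the phases with $\sum_k\phi_k=\phi$.

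Subtract from $\ro'$ one such operator for each unordered pair $\{x,y\}$, with weight $|\ro'_{xy}|$ and with the phase which cancels $\ro'_{xy}$. The remainder is diagonal. A configuration $z$ lies in $\binom nd$ cubes of dimension $d$. Each of them has $2^{d-1}$ pairs of opposite corners, and for each pair $|\ro'_{xy}|\leq(\Lambda g)^d|f(m_z)|^2$. The entry of the remainder at $z$ is thus at least
$$
|f(m_z)|^2\Big[1-\sum_{d\geq1}\binom nd2^{d-1}(\Lambda g)^d\Big]
=\frac{|f(m_z)|^2}{2}\big[3-(1+2\Lambda g)^n\big].
$$
This is positive when $2\Lambda gn\leq1$, which by (\ref{g}) holds for $N\geq\Lambda n/2$.

Combining this with (\ref{size}) for the most even division, we obtain the following result. \emph{For $\kappa\notin I_n$, the state $\ru$ is}
\begin{equation}
\text{\emph{entangled for} }\ N\leq\frac{1-\theta}{16\,\theta}\,(n-3)-\frac34,
\qquad\text{\emph{fully separable for} }\ N\geq\frac{\Lambda}{2}\,n .
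\label{window}
\end{equation}
At fixed $\gh$ and $\delta$, the intensity needed to destroy all entanglement is therefore exactly of order $n$.

There remains the case $\kappa\in I_n$, that is,
\begin{equation}
\delta=0,\qquad \frac{\gamma_0}{\gamma}\in\{n-1,\ n-3,\dots\},\qquad \gamma<\gamma_0 .
\label{res}
\end{equation}
Then (\ref{rec}) gives $f(\kappa+\frac12)=0$ and $f(\kappa-\frac12)\neq0$. Keep one atom from each group of any division, and project the others on a configuration whose signs add up to $2\kappa-1$. The partial transpose of the resulting operator has a zero diagonal entry in the same row as the non-zero entry $g^2|f(\kappa-\frac12)|^2$. So \emph{at the resonances (\ref{res}), $\ru$ is entangled across every division for every $N>0$.} This cannot happen for two atoms. The first example is $n=3$, $\gamma=\gamma_0/2$.

\subsection{Entanglement of the states $\ras$}

Let $\gamma=\gamma_0$, $\delta\neq0$ and $J=n/2$. We consider initial states supported in the symmetric subspace, such as the ground state. For two atoms these are the states with $F=0$. By (\ref{ras}), the asymptotic state is proportional to $\Phi\Pi_J\Phi^\dagger$, and the transformation which led to (\ref{filt}) turns it into
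$$
\ro''=D\,\Pi_JG^{\otimes n}\Pi_J\,D^\dagger .
$$
Every pure state in a decomposition of $\ro''$ is symmetric, and a symmetric vector which factorizes across some division has the form $\ket\varphi^{\otimes n}$ \cite{ESBL}. So $\ro''$ is either a mixture of such vectors or genuinely $n$-partite entangled.

The diagonal element $\chi(m)=\bra x\ro''\ket x$ depends only on $m=m_x$. It equals
$$
\chi(m)=|f(m)|^2\binom{n}{J+m}^{-1}\sum_q\binom{J+m}{q}\binom{J-m}{q}g^{2q}.
$$
The sum is ${}_2F_1(-J-m,-J+m;1;g^2)$, which by Euler's transformation is $(1-g^2)^{n+1}\,{}_2F_1(J+1+m,J+1-m;1;g^2)$. Using (\ref{lor}) we get, with a positive constant,
\begin{equation}
\chi(m)=\mathrm{const}\sum_{q\geq0}\frac{g^{2q}}{(q!)^2}\,\frac{B_{J+1+q}(m)}{m^2+\delta^2},
\label{chi}
\end{equation}
where
\begin{equation}
B_s(m)=\Gamma(s+m)\Gamma(s-m)=\Gamma(2s)\int_{-\infty}^{\infty}\frac{e^{mu}\,du}{(2\cosh\frac u2)^{2s}} .
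\label{B}
\end{equation}

Both of our estimates rest on one identity. Iterating $[(s^2+\delta^2)-(m^2+\delta^2)]B_s(m)=B_{s+1}(m)$, we find
\begin{equation}
\frac{B_s(m)}{m^2+\delta^2}=\sum_{q\geq0}\frac{B_{s+q}(m)}{\prod_{k=0}^{q}[(s+k)^2+\delta^2]}+\frac{|\Gamma(s+i\delta)|^2}{m^2+\delta^2}.
\label{key}
\end{equation}
Indeed, the remainder after $q$ steps is the last term multiplied by $B_{s+q}(m)/|\Gamma(s+q+i\delta)|^2$, and this ratio tends to one.

To detect entanglement we test $\chi$ against a non-negative function, as in the moment criterion for mixtures of Dicke states \cite{Y}. For odd $r$ with $r+m_0\leq J$, write
$$
Q(u)=\cosh(m_0u)\Big(2\sinh\frac u2\Big)^{2r}=\sum_ma_me^{mu}.
$$
For a vector $\ket\varphi^{\otimes n}$ with $\ket\varphi=\varphi_+\ket++\varphi_-\ket-$, the sum $\sum_ma_m\chi(m)$ equals $|\varphi_+\varphi_-|^nQ(u)$, where $e^u=|\varphi_+/\varphi_-|^2$. It is non-negative, by continuity also when $\varphi_+\varphi_-=0$. In view of (\ref{chi}), the state $\ras$ is entangled for every $N$ if
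\begin{equation}
W(s)=\sum_m\frac{a_mB_s(m)}{m^2+\delta^2}<0\qquad\text{for all }s\geq J+1 .
\label{W}
\end{equation}

For $r=1$, $W(s)$ is a positive multiple of
$$
\frac{B_s(m_0+1)}{(m_0+1)^2+\delta^2}-\frac{B_s(m_0)}{m_0^2+\delta^2},
\qquad\text{where}\qquad \frac{B_s(m_0+1)}{B_s(m_0)}=\frac{s+m_0}{s-m_0-1}.
$$
So (\ref{W}) holds when
\begin{equation}
\delta^2<\frac n2\quad(n\text{ even}),\qquad\qquad \delta^2<\frac n2-\frac34\quad(n\text{ odd}).
\label{small}
\end{equation}
For $n=2$ this is $|\delta|<1$. For $2\leq n\leq70$ it covers all $|\delta|\leq n/12$.

For larger $n$ we let $r$ grow with $n$, and insert (\ref{key}) into (\ref{W}). To treat the last term of (\ref{key}), write $(m^2+\delta^2)^{-1}=\delta^{-1}\mathrm{Im}\,(m-i\delta)^{-1}$ and use
$$
\sum_{k=0}^{2r}\binom{2r}{k}\frac{(-1)^k}{z+k}=\frac{(2r)!}{z(z+1)\cdots(z+2r)}
$$
at $z=m_0-r-i\delta$. Since $r$ is odd, this gives
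\begin{equation}
\sum_m\frac{a_m}{m^2+\delta^2}=-\frac{(2r)!}{\prod_{k=0}^r[(k+m_0)^2+\delta^2]} .
\label{neg}
\end{equation}
As $\sum_{q\geq0}(s+q)^{-2}\leq1/J$, we also have
\begin{equation}
\frac{|\Gamma(s+i\delta)|^2}{\Gamma(s)^2}=\prod_{q\geq0}\Big(1+\frac{\delta^2}{(s+q)^2}\Big)^{-1}\geq e^{-\delta^2/J}.
\label{prod}
\end{equation}

For the other terms of (\ref{key}), note that by (\ref{B}) the quantity $\sum_ma_mB_s(m)/\Gamma(s)^2$ is the mean of $Q$ for the density proportional to $\cosh^{-2s}(u/2)$. We bound $\cosh(m_0u)$ by $\cosh^2(u/2)$ and substitute $v=\sinh^2(u/2)$. The resulting beta integral gives, for $s\geq J+1$ and $r<J$,
$$
\frac{\sum_ma_mB_s(m)}{\Gamma(s)^2}\leq\frac{(2r)!}{r!}\,\frac{s-\frac12}{(s-1)(s-2)\cdots(s-1-r)}\leq\frac{2\,(2r)!}{r!\,(J-r)^r}.
$$
Moreover, $\Gamma(s+q)^2/\prod_{k=0}^q[(s+k)^2+\delta^2]\leq\Gamma(s)^2/(s+q)^2$. The series in (\ref{key}) therefore contributes at most $2\,(2r)!\,\Gamma(s)^2/[J\,r!\,(J-r)^r]$ to $W(s)$. Comparing with (\ref{neg}) and (\ref{prod}), we see that (\ref{W}) holds if
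\begin{equation}
\Delta=\frac{2e^{\delta^2/J}}{J\,r!\,(J-r)^r}\prod_{k=0}^r\big[(k+\tfrac12)^2+\delta^2\big]<1 .
\end{equation}

Let $n\geq71$ and $|\delta|\leq n/12=J/6$. Choose the odd $r$ with $J/4\leq r<J/4+2$. Then $r\geq9$, $|\delta|\leq2r/3$, and $\alpha=r/J$ lies in $[0.25,\,0.31]$. It follows that $e^{\delta^2/J}\leq e^{r/9}$ and $2[(r+\frac12)^2+\delta^2]/J\leq3.2\,\alpha r<r$. By the inequality of arithmetic and geometric means, the first $r$ factors of the product give at most $(r^2/3+\delta^2)^r$. With $r!\geq\sqrt{2\pi r}\,(r/e)^r$ we obtain
$$
\Delta\leq\sqrt{\frac{r}{2\pi}}\,\Big[e^{10/9}\Big(\frac{\alpha}{3(1-\alpha)}+\frac{1}{36\,\alpha(1-\alpha)}\Big)\Big]^r .
$$
The two fractions are at most $0.15$ and $4/27$, so $\Delta\leq\sqrt{r/2\pi}\,(0.91)^r<1$. Together with (\ref{small}) this proves entanglement for $|\delta|\leq n/12$ and all $n\geq2$.

We finally show that the tolerated detuning cannot grow faster than $n$. As $N\to\infty$ we have $g\to0$, and $\ro''$ tends to the operator which is diagonal in the symmetric states with $J+m$ plus signs, with weights proportional to $1/(m^2+\delta^2)$. Put $s=J+1$ and multiply (\ref{key}) by
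$$
\frac{s^2+\delta^2}{B_s(m)}=\frac{s^2+\delta^2}{n!}\binom{n}{J+m}.
$$
This splits the limit operator into three parts. The term $q=0$ gives $\Pi_J$. The terms $q\geq1$ give separable operators, because by (\ref{B}) they are mixtures of vectors $\ket\varphi^{\otimes n}$ with a uniformly random relative phase of $\varphi_+$ and $\varphi_-$. The last term gives a positive operator $Y$ with
$$
\tr Y\leq\Big(1+\frac{s^2}{\delta^2}\Big)\frac{2^n}{n!}\,|\Gamma(s+i\delta)|^2 .
$$
Log-convexity of $\Gamma$ gives $\Gamma(s)^2\binom{n}{J+m}\leq n!$, and summing over $m$ yields $2^n\Gamma(s)^2/n!\leq n+1$. For $|\delta|\geq2s=n+2$, the product in (\ref{prod}) is at most
$$
\exp\Big[-\int_s^\infty\ln\Big(1+\frac{4s^2}{v^2}\Big)dv\Big]=e^{-s(4\arctan2-\ln5)}<16^{-s}=4^{-n-2}.
$$
After normalization, $\Pi_J+Y$ is thus within the Hilbert--Schmidt distance $\tr Y/(n+1)<4^{-n-1}$ of $\Pi_J/(n+1)$.

It was shown in Ref.~\cite{BGB} that all symmetric states within the distance
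$$
\Big\{(2n+2)\Big[(2n+1)\binom{2n}{n}-\frac n2-1\Big]\Big\}^{-1/2}
$$
of $\Pi_J/(n+1)$ are separable. This radius exceeds $2^{-n-1}/(n+1)>4^{-n-1}$. Hence the limit state lies in the interior of the set of separable symmetric states, and $\ro''$ is separable for all small $g$.

We have proved the following for every $n\geq2$ and every symmetric initial state. \emph{If $0<|\delta|\leq n/12$, or if $\delta\neq0$ satisfies (\ref{small}), then $\ras$ is genuinely $n$-partite entangled for every $N>0$. If $|\delta|\geq n+2$, then $\ras$ is fully separable for all sufficiently large $N$.}

\section{Conclusions}

For minimum-uncertainty squeezing, the two-atom asymptotic state of Refs.~\cite{TF,JOZ} is the first member of the family (\ref{Phi}), (\ref{rhou}), which covers any number of atoms with collective and independent damping at any detuning. The two-atom concurrence (\ref{C}) vanishes at $N\simeq n^{-2}$, whereas the system as a whole stays entangled up to $N$ of order $n$, and at the resonances (\ref{res}) for all $N$. In the Dicke model, the detuning which initially unexcited atoms tolerate at all intensities is also of order $n$.

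We have determined the order of these two thresholds, but not their best constants. The solution does not cover $|M|<\sqrt{N(N+1)}$, which Ref.~\cite{JOZ} treats for two atoms, nor unequal collective damping constants or dipole-dipole coupling for $n>2$. For $\gamma<\gamma_0$ the stationary state is unique and so depends continuously on the generator. At fixed $n$, the entanglement found here therefore survives sufficiently small perturbations of all three kinds.

\end{document}
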